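\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\begin{document}

\begin{titlepage}
\begin{center}
{\huge The Gravitational Vavilov--Cherenkov\\ \vspace{0.4cm} Effect in a Medium Free to Fall}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{12mm}
\begin{center}
{\large Abstract}
\end{center}

An uncharged mass that outruns light in a dielectric has been predicted to radiate, but the existing calculations prescribe the motion of the medium. We let the medium obey its own equations of motion and find the emission to leading order in $G$. In any isotropic non-chiral medium, whatever its relaxation times, an arbitrary gravitating source $\tau^{\mu\nu}$ radiates exactly like the electric current $16\pi Gf\tau^{0\mu}$, where $f$ is a flexoelectric coefficient. For the polarization mechanism of Saa and Schiffer we obtain $f$ in closed form and solve the motion along an empty channel of any radius. Their effective charge is recovered, up to a factor of two, when light is much slower than sound; in glass the mechanism gives $10^{20}$ times less power. We then prove an optimal upper bound on the emission which involves only the density, rigidity and refraction index of the medium. Finally we give closed formulas for a piezoelectric crystal and for a dielectric magnetized in any direction. For motion along the field, the power exceeds that found by Khlebnikov and Lyutikov by a factor which is always greater than four and grows as $\gamma^4$.
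\end{titlepage}

\section*{Vavilov--Cherenkov radiation with and without charge}

In 1916 Tolman and Stewart brought a spinning coil to a sudden halt and recorded a pulse of current: inertia alone had set the charges in motion \cite{tolman}. Half a century later it was realized that weight must also separate the charges of a body which stands on a table \cite{schiff}. The same happens in insulators \cite{melnikovsky}, where it is part of flexoelectricity, the polarization produced by a gradient of strain \cite{tagantsev,stengel}. In all these cases something prevents the body from moving freely.

In 1998 Bekenstein and Schiffer proposed that this polarization makes a neutral mass $M$ shine when it crosses a dielectric faster than light does \cite{bekschi}. They estimated that it acts as a charge $GM\kappa$, where $\kappa\approx Am_p/e$ and $A$ is the mass number of the atoms. This estimate has passed into the review literature \cite{brito}. Saa and Schiffer \cite{saa} gave a relativistic treatment and arrived at\footnote{The Lorentz factor $\gamma$ is asserted in their text, although it is absent from their displayed formula.}
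\be
Q_{\rm SS}=8G\gamma M\kappa . \label{SS}
\ee
They assumed that the dielectric relaxes at once, and they left out the acceleration of its atoms. More recently Khlebnikov and Lyutikov \cite{kl} found a second mechanism, which operates in an external magnetic field, and treated motion along and across the field. As they point out, they too impose the flow of the medium instead of solving for it. Our purpose is to remove these assumptions.

We need one classical formula \cite{landau}. We use Gaussian units with $c=1$ and plane waves $e^{i(\vec k\cdot\vec x-\omega t)}$, and a subscript $T$ denotes the part of a vector transverse to $\vec k$. In an isotropic medium an external current $\vec j=\partial_t\vec\Pi$ produces the field
\be
\vec E_T=D\,\vec\Pi_T,\qquad D=\frac{4\pi\omega^2}{k^2-\omega^2\varepsilon(k,\omega)} . \label{D}
\ee
In a transparent band $D\simeq 4\pi\omega^2Z/(k^2-n^2\omega^2)$ near the light pole, with $Z=1$ if there is no spatial dispersion. A rigidly moving current $\int d^3k\,(2\pi)^{-3}\vec J(\vec k)\,e^{i\vec k\cdot(\vec x-\vec vt)}$ delivers to the transverse field the power $\int d^3k\,(2\pi)^{-3}|\vec J_T|^2\,{\rm Im}D/\omega$, with $\omega=\vec k\cdot\vec v$. The pole contributes when $nv>1$, and the energy radiated per unit path is
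\be
dF=\frac{Z}{v^2}\,\big\langle|\vec J_T|^2\big\rangle\,\omega\,d\omega , \label{loss}
\ee
where the average is taken around the cone $\cos\theta=1/nv$. For a point charge $\vec J=Q\vec v$, and this is the Frank--Tamm law
\be
dF=ZQ^2\left(1-\frac1{n^2v^2}\right)\omega\,d\omega . \label{FT}
\ee

\section*{Uncharged bodies in a falling dielectric}

Let us first see heuristically what to expect. An isolated atom overtaken by a passing mass falls, nucleus and electrons together, and acquires no dipole moment. In a solid it is polarized only to the extent that its neighbours hold it back. Let $\rho$ be the density and $c_T$ the speed of shear sound. In a disturbance with $k=n\omega$, the restoring force per unit displacement is $\rho c_T^2k^2$ and the inertial force is $\rho\omega^2$. Only a fraction $(nc_T)^2$ of the weight is supported, and we may guess that the charge (\ref{SS}) is too large by the inverse of this factor.

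We now set up the exact problem. The source has a conserved stress tensor $\tau^{\mu\nu}$ and generates a metric perturbation $h_{\mu\nu}$. The medium and the electromagnetic field together form a generally covariant system with stress tensor $T^{\mu\nu}$, initially in equilibrium. As in \cite{saa,kl}, we work to first order in $h_{\mu\nu}$ and neglect the gravity of the medium itself.

At each frequency $\omega\neq0$ we can pass to freely falling coordinates, in which $h_{0\mu}=0$ and $h_{ij}=2s_{ij}$. In terms of the field in any other gauge,
\be
s_{ij}=\tfrac12\left(h_{ij}+N_ih_{0j}+N_jh_{0i}+N_iN_jh_{00}\right),\qquad \vec N=\vec k/\omega .
\ee
This tensor is gauge invariant and obeys $\ddot s_{ij}=-R_{0i0j}$. It is the strain of a cloud of dust. The interaction Lagrangian $\frac12h_{\mu\nu}T^{\mu\nu}$ becomes
\be
{\cal L}_{\rm int}=s_{ij}T^{ij} , \label{int}
\ee
so gravity acts on the medium as an imposed strain, as in Dyson's theory of the response of a solid to a gravitational wave \cite{dyson}. The $0i$ components of Einstein's equations read
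\be
\partial_j\dot s_{ij}-\partial_i\dot s_{jj}=-8\pi G\,\tau^{0i} . \label{constraint}
\ee

For a point mass with four-velocity $V^\mu=\gamma(1,\vec v)$, the harmonic gauge field is $h_{\mu\nu}=(4V_\mu V_\nu+2\eta_{\mu\nu})\psi$. Therefore
\be
s_{ij}=\left[2\gamma^2(v_i-N_i)(v_j-N_j)+\delta_{ij}-N_iN_j\right]\psi,\qquad
\psi=\frac{4\pi GM}{\gamma(k^2-\omega^2)} , \label{s}
\ee
with $\omega=\vec k\cdot\vec v$. From now on $n$ stands for $k/\omega$, which on the light branch is the refraction index. Take axis 3 along $\vec k$ and $\vec v=v(\sin\theta,0,\cos\theta)$, so that $\cos\theta=1/nv$. Then
\be
s=\frac{4\pi G\gamma M}{k^2}\,S,\qquad
S=\begin{pmatrix}1+d&0&-2\tan\theta\\ 0&1-d&0\\ -2\tan\theta&0&n^2(1+v^2)-2\end{pmatrix}, \label{S}
\ee
where $d=(n^2v^2-1)/(n^2-1)$ lies between 0 and 1. The trace $s_{jj}=4\pi G\gamma M(1+v^2)/\omega^2$ does not depend on the components of $\vec k$ normal to the path. Together with eq.~(\ref{constraint}), this shows that the strain is traceless and divergence free everywhere off the path.

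\section*{The effective charge}

Consider any homogeneous isotropic medium which is invariant under reflections and time reversal. It may be solid or fluid, dispersive in space and time, and absorbing. Forget gravity for a moment and drive a transverse electric wave through it by means of an external polarization $\vec\Pi$. The wave carries a stress, and by symmetry this must have the form
\be
T^{ij}=if(k,\omega)\,(k_iE_j+k_jE_i) . \label{f}
\ee
The function $f$ so defined is a converse flexoelectric coefficient. It includes the recoil of the medium and can be measured without any gravitational field.

The two perturbations enter the Lagrangian as $s_{ij}T^{ij}+\vec\Pi\cdot\vec E$, and both $T^{ij}$ and $\vec E$ are even under time reversal. Onsager's relation \cite{statphys} then says that the response of $\vec E$ to $s_{ij}$ at $(\vec k,\omega)$ equals the response of $T^{ij}$ to $\vec\Pi$ at $(-\vec k,\omega)$. The second response is given by eqs.~(\ref{D}) and (\ref{f}). Hence a strain produces the field
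\be
(E_i)_T=-2if D\,(k_js_{ij})_T ,
\ee
which is that of the current $-2f\omega(k_js_{ij})_T$. But the transverse part of eq.~(\ref{constraint}) is $\omega(k_js_{ij})_T=-8\pi G(\tau^{0i})_T$. Thus, for all $\vec k$ and $\omega$,
\be
(j^i)_T=16\pi G\,f(k,\omega)\,(\tau^{0i})_T .
\ee
The emitted light depends only on the value $f(\omega)$ at the light pole, and we have our first result. {\it Any gravitating source emits the same light as the conserved electric current}
\be
j^\mu=16\pi G\,f(\omega)\,\tau^{0\mu} . \label{main}
\ee
{\it In particular, a mass in uniform motion obeys the Frank--Tamm law (\ref{FT}) with the charge}
\be
Q=16\pi G\,f(\omega)\,\gamma M . \label{Q}
\ee
No hypothesis about relaxation has been made. The charge resembles the one that a medium induces on a neutrino \cite{neutrino}, and a related photon--graviton mixing in a plasma appears in \cite{mitra}.

Equation (\ref{main}) also settles, within linear response, the analogue of synchrotron radiation suggested in \cite{saa}. An isolated system emits no electric or magnetic dipole radiation, because its momentum and angular momentum are conserved. If it is small compared with the wavelength, it radiates as an electric quadrupole equal to $16\pi Gf$ times its mass quadrupole. The electric and gravitational quadrupole formulas have coefficients $1/180$ and $G/45$. The medium multiplies the first by $Zn$ from the pole and by $n^2$ from the squared amplitude. At each frequency, therefore,
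\be
\frac{\mbox{power in light}}{\mbox{power in gravitational waves}}=64\pi^2G\,Zn^3f^2 ,
\ee
whatever the masses and the orbit.

Let us compute $f$ for the mechanism of \cite{bekschi,saa}. The elastic forces act on the electron shells, whose displacement in the falling coordinates is $\vec u$. The nuclei are shifted inside the shells and produce a polarization $\vec P$. If $\kappa$ is the ratio of shifted mass to shifted charge, the centre of mass is displaced by $\vec U=\vec u+\kappa\vec P/\rho$. The Lagrangian is
\be
{\cal L}=\frac\rho2\dot U^2-\mu\,e_{ij}e_{ij}-\frac\lambda2(e_{jj})^2-\frac12\vec P\cdot\chi^{-1}\vec P+\vec P\cdot\vec E+\frac{E^2-B^2}{8\pi} , \label{model}
\ee
where $e_{ij}=\frac12(\partial_iu_j+\partial_ju_i)+s_{ij}$, $\mu=\rho c_T^2$ and $\lambda+2\mu=\rho c_L^2$. The susceptibility $\chi(\omega)$ is arbitrary and accounts for the internal motion of the atom. With $\sigma_{ij}=2\mu e_{ij}+\lambda e_{kk}\delta_{ij}=-T^{ij}$, the equations of motion are Maxwell's equations and
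\be
\rho\,\ddot U_i=\partial_j\sigma_{ij},\qquad \vec P=\chi\,\big(\vec E-\kappa\,\partial_t^2\vec U\big) . \label{eom}
\ee
Here $\partial_t^2\vec U$ is the proper acceleration of the atom. The balance condition $\vec E=-\kappa\vec g$ of \cite{bekschi,saa} is the special case in which $\chi=\infty$ and the atom is held at rest.

In a transverse wave with $s_{ij}=0$, the first equation gives $\vec U=n^2c_T^2\vec u$. Hence
\be
\vec u=-\frac{\kappa\vec P}{\rho(1-n^2c_T^2)},\qquad
\frac{4\pi}{\varepsilon-1}=\frac1\chi+\frac{\kappa^2\omega^2}{\rho}\,\frac{n^2c_T^2}{1-n^2c_T^2} . \label{eps}
\ee
By eq.~(\ref{f}), $\mu\vec u=-f\vec E$. Free waves have $\varepsilon=n^2$ and $Z^{-1}=1-\partial\varepsilon/\partial n^2$, so
\be
f=\frac{\kappa c_T^2}{4\pi}\,\xi,\qquad \xi=\frac{n^2-1}{1-n^2c_T^2},\qquad \frac1Z=1+\frac{4\pi\omega^2f^2}{\mu} .
\ee
In terms of $\xi$ the dispersion relation is the quadratic
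\[
\frac{\kappa^2\omega^2c_T^2}{\rho}\,\xi(1+\xi)+\left(\frac{1-c_T^2}{\chi}-4\pi c_T^2\right)\xi=4\pi .
\]
Its roots, labelled 1 and 2, reduce for small $\kappa$ to light and shear sound. Their product gives an identity which we shall need:
\be
f_1f_2=-\frac{\mu}{4\pi\omega^2} . \label{prod}
\ee
{\it The exact charge which replaces eq.~(\ref{SS}) is thus}
\be
Q=4G\gamma M\kappa\,\frac{(n^2-1)\,c_T^2}{1-n^2c_T^2} . \label{Qmodel}
\ee
For $nc_T\gg1$ its magnitude is half of $Q_{\rm SS}$. The earlier estimate therefore describes a medium in which light is much slower than sound. In fused silica $n=1.46$, $c_T^2=1.6\times10^{-10}$ and $Z\simeq1$. There $Q/Q_{\rm SS}\simeq10^{-10}$, however quickly the atoms relax.

\section*{Motion along a channel}

To avoid accretion, the thought experiment of \cite{bekschi,saa} sends the body down an empty channel, which is then omitted from the calculation. We can include it. Let the medium (\ref{model}) fill the region $r>a$, with a free wall, and let the mass move along the axis.

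At frequency $\omega$ all fields are proportional to $e^{ik_zz}$, with $k_z=\omega/v$. Putting $p=k_z/\gamma$, we have from eq.~(\ref{s})
\be
\psi=\frac{2GM}{\gamma v}K_0(pr),\qquad s_{rz}=\frac{\psi'}{i\omega v},\qquad s_{rr}=\psi-\frac{\gamma^2(1+v^2)}{\omega^2}\,\psi'' . \label{wall}
\ee
In the medium $s_{ij}$ is traceless and divergence free, so it drops out of eqs.~(\ref{eom}). As in Dyson's problem, it acts only through the boundary condition.

The field for $r>a$ is therefore a sum of outgoing free waves. Besides the two transverse ones there is a longitudinal wave, labelled 3, in which $\vec E=-4\pi\vec P$. Its index $n_3$ follows from eq.~(\ref{eps}) with $\varepsilon=0$ and $c_L$ in place of $c_T$. It obeys $\mu\vec u=-f_3\vec E$ with $f_3=-\kappa c_T^2/[4\pi(1-n_3^2c_L^2)]$. Let $q_m^2=n_m^2\omega^2-k_z^2$, and let $H_0,H_1$ be the outgoing Hankel functions. The three waves are
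\be
E_r=-ik_zb_m\frac{H_1(q_mr)}{H_1(q_ma)},\qquad E_z=Y_mb_m\frac{H_0(q_mr)}{H_0(q_ma)} .
\ee
The vanishing of the divergence for $m=1,2$, and of the curl for $m=3$, fixes
\[
Y_{m}=q_m\frac{H_0(q_ma)}{H_1(q_ma)}\quad(m=1,2),\qquad Y_3=-\frac{k_z^2}{q_3}\,\frac{H_0(q_3a)}{H_1(q_3a)} .
\]
At the wall, $B_\varphi=-i\omega(n_1^2b_1+n_2^2b_2)$. Inside the channel $E_z\propto I_0(pr)$, so at the wall $E_z=iY_0B_\varphi/\omega$ with $Y_0=pI_0(pa)/I_1(pa)$. The continuity of $E_z$ and $B_\varphi$, and the conditions $\sigma_{rz}=\sigma_{rr}=0$, give
\begin{align}
\sum_{m=1}^3Y_mb_m-Y_0\,(n_1^2b_1+n_2^2b_2)&=0 , \label{c1}\\
2k_z^2\sum_{m=1}^3f_mb_m-\omega^2(f_1n_1^2b_1+f_2n_2^2b_2)&=2\mu\,s_{rz}(a) , \label{c2}\\
\sum_{m=1}^3\Big(\frac1a-Y_m\Big)f_mb_m+\frac{v^2n_3^2c_L^2}{2c_T^2}\,Y_3f_3b_3&=\frac{\mu\,s_{rr}(a)}{ik_z} . \label{c3}
\end{align}
These three linear equations solve the problem for every radius, coupling and dispersion. For a true charge $Q_a$ on the axis, $B_\varphi$ contains the additional term $2Q_apK_1(pr)$, and the right hand sides become $-2iQ_ap/[\omega aI_1(pa)]$, $0$ and $0$. The effective charge of the mass is the $Q_a$ which gives the same light amplitude $b_1$.

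Let first $a\to0$. Then $Y_m\to0$ and $Y_0\simeq2/a$, so eqs.~(\ref{c1}) and (\ref{c3}) reduce to $n_2^2b_2=-n_1^2b_1$ and $ik_z\sum f_mb_m=\mu as_{rr}$. Equations (\ref{c2}) and (\ref{wall}) yield
\be
\omega^2(f_1-f_2)\,n_1^2b_1=-2\mu\,(s_{rz}+ik_zas_{rr})=\frac{8i\mu G\gamma M}{\omega a} . \label{narrow}
\ee
For the charge the same steps give $(f_1-f_2)n_1^2b_1=-2iQ_af_2/\omega a$. With eq.~(\ref{prod}) we find $Q_a=16\pi Gf_1\gamma M$. This confirms eq.~(\ref{Q}) by a route which does not use Onsager's relation.

Consider next a channel which is narrow compared with the wavelength of light, but not with that of sound. We take the leading order in $\kappa$, and then let $a$, $c_T$ and $c_L$ be small with fixed ratios. In this limit
\[
n_2=\frac1{c_T},\qquad n_3=\frac1{c_L},\qquad \frac1{f_3}=\frac{4\pi\omega^2f_1}{\mu n_1^2c_T^2},\qquad Y_3=-\frac{2c_T^2\,y}{v^2a} ,
\]
where
\be
y=\frac{c_L^2}{2c_T^2}\,\frac{\zeta H_0(\zeta)}{H_1(\zeta)},\qquad \zeta=\frac{\omega a}{c_L} .
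\ee
The term $f_1b_1$ is of order $\kappa^2$ and can be dropped. Equation (\ref{c2}) gives $\omega^2f_2b_2=2c_T^2(k_z^2f_3b_3-\mu s_{rz})$. Thus $f_2b_2$ is negligible in eq.~(\ref{c3}), which becomes $ik_z(1-y)f_3b_3=\mu as_{rr}$. Substituting in eq.~(\ref{c1}),
\[
n_1^2b_1=-\frac{b_2}{c_T^2}-\frac{c_T^2\,y\,b_3}{v^2}=-8\pi f_1\left[s_{rz}+ik_zas_{rr}\,\frac{1-y/2n_1^2}{1-y}\right] .
\]
For the charge, $n_1^2b_1=2iQ_a/\omega a$. Hence
\be
Q_a=Q\left[1+\frac{1+v^2}{2v^2}\left(1-\frac1{2n_1^2}\right)\frac{y}{1-y}\right] . \label{Qa}
\ee
The ratio $y/(1-y)$ goes from $0$ to $-1$ as $\zeta$ grows. {\it The channel changes the charge by a factor of order one as soon as its radius reaches the wavelength of sound.} It does not remove the small factor $c_T^2$.

\section*{An optimal bound on the emission}

Could another mechanism give a much larger $f$? We answer this without a model. Take a homogeneous, unstressed medium which is invariant under time reversal, and define its stiffness by $T^{ij}=-\Gamma_{ijkl}(\vec k,\omega)s_{kl}$. By eq.~(\ref{int}) it absorbs the power $-\int T^{ij}\dot s_{ij}\,d^3x$, so the total loss per unit path is
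\be
F=-\frac1v\int\frac{d^3k}{(2\pi)^3}\;\omega\,{\rm Im}\,(s_{ij}\Gamma_{ijkl}s_{kl}),\qquad\omega=\vec k\cdot\vec v . \label{work}
\ee
This is a gauge invariant form of the expression of Katz, Kurkela and Soloviev for dynamical friction \cite{katz}. Only the part of $\Gamma$ symmetric in the two pairs of indices enters. For a causal, passive medium this part obeys the Kramers--Kronig relation
\be
\Gamma(\vec k,\omega)=\Gamma(\vec k,0)+\int_0^\infty d\nu(\Omega)\,\frac{\omega^2}{(\omega+i0)^2-\Omega^2} , \label{KK}
\ee
where $d\nu$ is non-negative as a quadratic form on strains. Thus $-\omega\,{\rm Im}\,\Gamma\,d\omega=\frac\pi2\Omega^2d\nu$ at $\omega=\pm\Omega$.

Average eq.~(\ref{work}) over the direction of $\vec v$, which changes nothing if the medium is isotropic. At fixed $\vec k$ we have $d\cos\theta=d\omega/kv$, and eq.~(\ref{S}) gives
\be
\frac{dF}{d\ln k}=\frac{4\pi G^2\gamma^2M^2}{v^2}\left\langle\int_{nv>1}\frac{S_{ij}\,d\nu_{ijkl}\,S_{kl}}{n^2}\right\rangle,\qquad n=\frac k\Omega . \label{spec}
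\ee
The brackets denote the average over the remaining angles. As a check, sound of speed $c_s<v$ in a perfect fluid has $S\,d\nu\,S=\rho c_s^2(S_{jj})^2$ at $n=1/c_s$. We then recover the relativistic drag \cite{barausse,katz}
\be
\frac{dF_0}{d\ln k}=4\pi G^2\gamma^2M^2\rho\,\frac{(1+v^2)^2}{v^2} . \label{drag}
\ee

In an isotropic medium, eq.~(\ref{f}) shows that light appears only in the shear response $T^{13}=-2\Gamma_Ts_{13}$. This response contributes $4S_{13}^2\,d\nu_T=16\tan^2\theta\,d\nu_T$ to the numerator in eq.~(\ref{spec}). The loss to all transverse waves is therefore
\be
\frac{dF_T}{d\ln k}=64\pi G^2\gamma^2M^2\int_{nv>1}\left(1-\frac1{n^2v^2}\right)d\nu_T . \label{FTloss}
\ee

Two limits of $\Gamma_T$ are known. At high frequency it tends to the instantaneous shear modulus $\mu_\infty(k)$. At low frequency, write $s_{13}=\frac12\partial_3X$. The medium stays unstrained by moving through $-X$, and this requires $\rho\omega^2X=-\partial_3T^{13}$. Hence $\Gamma_T\simeq-\rho\omega^2/k^2$. In terms of eq.~(\ref{KK}) these limits read
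\be
\int d\nu_T=\mu_\infty,\qquad\int n^2\,d\nu_T=\rho . \label{sum}
\ee
They are the standard sum rules for transverse momentum correlations \cite{zwanzig}, and they are the only further properties that we assume.\footnote{They hold at every $k$ for classical matter, and for quantum matter at wavelengths long compared with its microscopic scales. The argument needs them only as inequalities, and $\mu_\infty$ may be infinite.}

A light wave of index $n$ is an atom of the positive measure $\nu_T$. By eq.~(\ref{sum}) its weight exceeds neither $\mu_\infty$ nor $\rho/n^2$. {\it Whatever the mechanism, the light emitted by a neutral mass in an isotropic medium obeys}
\be
\frac{dF}{d\ln k}\le64\pi G^2\gamma^2M^2\left(1-\frac1{n^2v^2}\right)\min\left(\mu_\infty,\frac\rho{n^2}\right) . \label{bound}
\ee
Moreover $n^{-2}(1-1/n^2v^2)\le v^2/4$. So even in an absorbing medium, the whole transverse loss satisfies
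\be
\frac{dF_T}{d\ln k}\le16\pi G^2\gamma^2M^2\rho\,v^2 . \label{bound2}
\ee

Neither constant can be improved. To see this, take the medium (\ref{model}) with a constant $\chi>0$. Eliminating $\vec U$, $\vec P$ and $\vec E$ from eqs.~(\ref{eom}) and Maxwell's equations, we get
\be
\frac1{\Gamma_T}=\frac1\mu-\frac{k^2}{\rho\omega^2}+\frac{\kappa^2k^2}{\rho^2}\left(\frac1\chi-\frac{4\pi\omega^2}{k^2-\omega^2}\right)^{-1} .
\ee
This medium has positive energy and obeys eqs.~(\ref{KK}) and (\ref{sum}). Put $\beta=\kappa^2k^2/4\pi\rho$ and let $\chi\to\infty$ at fixed $\omega\ne0$. Then $\Gamma_T\to\mu_\infty\omega^2/(\omega^2-k^2/n^2)$, with
\[
\frac1{\mu_\infty}=\frac1\mu+\frac\beta\rho,\qquad n^2\mu_\infty=\frac\rho{1+\beta} .
\]
A single wave now carries the whole weight $\mu_\infty$, and its magnetic energy is $\beta$ times its kinetic energy. Given any $k$, $\rho$, $n>1$ and $\mu_\infty<\rho/n^2$, choose
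\[
\beta=\frac{\rho}{n^2\mu_\infty}-1,\qquad \frac1{c_T^2}=n^2+\beta(n^2-1) .
\]
Equality in (\ref{bound}) is then approached as closely as we please.\footnote{If $\chi$ is made to vanish above some very high frequency, the instantaneous modulus becomes $\mu$. The same example then still reaches at least the fraction $1-1/n^2$ of the bound.} Taking also $\beta\to0$ and $nv=\sqrt2$, we approach equality in (\ref{bound2}).

In a weakly dispersive medium, the charge (\ref{SS}) is compatible with (\ref{bound}) only if $\kappa^2n^2\omega^2\le\pi\rho$. For green light in silica, with $A=20$ and $\rho=2.2$ g/cm$^3$, the left side is $2\times10^4$ times the right. The density of glass alone thus excludes that charge, independently of our model.

For crystals we obtain a cruder bound. From eq.~(\ref{S}),
\[
S_{ij}S_{ij}=n^4(1+v^2)^2-4n^2(1-v^2)-2(1-d^2)\le n^4(1+v^2)^2 .
\]
Positivity gives $S\,d\nu\,S\le S_{ij}S_{ij}\,d\nu_{klkl}$. Stability, $\Gamma(\vec k,0)\ge0$, gives $\int d\nu_{klkl}\le C_{klkl}$, where $C=\Gamma(\vec k,\infty)$. By eq.~(\ref{spec}), {\it the direction-averaged loss to all waves with $n\le n_0$ is at most the fraction $n_0^2\langle C_{klkl}\rangle/\rho$ of the drag (\ref{drag}).}

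\section*{Magnetized and piezoelectric dielectrics}

In an isotropic medium the stress of a light wave needs a gradient, eq.~(\ref{f}). A preferred direction removes this restriction. Consider a non-magnetic dielectric in a uniform field $\vec B_0$ which makes an angle $\alpha$ with $\vec v$. We keep the leading order in $B_0$, so that light propagates with an isotropic index $n(\omega)$. We also take sound to be much slower than light, so that elastic forces, of relative order $(nc_L)^2$, can be dropped.

In the falling coordinates the kinetic and electric terms of the Lagrangian are already quadratic in the perturbations, and $s_{ij}$ drops out of them. There remains the magnetic term $-g_{ij}B^iB^j/(8\pi\sqrt{g})$, where $B^i=\frac12\epsilon^{ijk}F_{jk}$, $g_{ij}=\delta_{ij}+2s_{ij}$ and $g=\det g_{ij}$. Its part linear in both $s_{ij}$ and $\delta\vec B$ is $\vec{\cal M}\cdot\delta\vec B$, with the magnetization
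\be
{\cal M}_i=\frac1{4\pi}\,(s_{kk}\delta_{ij}-2s_{ij})\,B_0^j .
\ee
The current is $\vec J=i\vec k\times\vec{\cal M}$. Define $\Sigma_\pm=n^2(1+v^2)-2\pm2d$. In the axes of eq.~(\ref{S}),
\[
|\vec J_T|^2=\left(\frac{G\gamma M}{k}\right)^2\left[(\Sigma_-B_{01}+4\tan\theta\,B_{03})^2+(\Sigma_+B_{02})^2\right] .
\]
If $\varphi$ is the azimuth on the cone, the components of the field are
\begin{align*}
B_{01}&=B_0(\cos\alpha\sin\theta+\sin\alpha\cos\theta\cos\varphi),\qquad B_{02}=B_0\sin\alpha\sin\varphi,\\
B_{03}&=B_0(\cos\alpha\cos\theta-\sin\alpha\sin\theta\cos\varphi).
\end{align*}
Averaging over $\varphi$ in eq.~(\ref{loss}), we obtain {\it the spectrum for any direction of the field:}
\begin{multline}
dF=\left(\frac{G\gamma MB_0}{nv}\right)^2\Big\{\cos^2\alpha\,\sin^2\theta\,(\Sigma_-+4)^2\\
+\tfrac12\sin^2\alpha\left[\cos^2\theta\,(\Sigma_--4\tan^2\theta)^2+\Sigma_+^2\right]\Big\}\,\frac{d\omega}\omega . \label{mag}
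\end{multline}
For motion along the field this is
\be
dF=(G\gamma MB_0)^2\,\frac{n^2v^2-1}{v^4}\left[1+v^2+\frac{2}{\gamma^2(n^2-1)}\right]^2\frac{d\omega}\omega . \label{par}
\ee

If we keep only the last term in the bracket, $v\,dF$ is exactly the power given in eq.~(46) of \cite{kl}, where the medium is made to flow along straight coordinate lines. The term $1+v^2$ comes from the deflection of the medium by the mass. It multiplies the power by
\be
\left[1+\tfrac12\gamma^2(1+v^2)(n^2-1)\right]^2>\tfrac14(n^2+3)^2>4 ,
\ee
where we used $v>1/n$. {\it Above threshold, the fall of the medium is always the larger contribution.} It also makes the power grow as $\gamma^2$ at high energy, whereas for the straight flow it decays as $\gamma^{-2}$.

A crystal without a centre of symmetry needs no external field. Take the zincblende class, which is optically isotropic, and let the mass move along a cube axis $z$. Up to corrections of order $(nc_L)^2$ the lattice falls freely, so its strain is $s_{ij}$. Its polarization is then $2e_{14}(s_{yz},s_{xz},s_{xy})$, where $e_{14}(\omega)$ is the piezoelectric constant. By eq.~(\ref{s}),
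\[
\vec J=-2i\omega e_{14}\psi\,\big(N_y/v,\;N_x/v,\;\gamma^2(1+v^2)N_xN_y\big) .
\]
On the cone $N_z=1/v$, $N_x^2+N_y^2=w\equiv n^2-v^{-2}$ and $\langle N_x^2N_y^2\rangle=w^2/8$. Subtracting the longitudinal part of $\vec J$ and using eq.~(\ref{loss}), we find
\be
dF=\left[\frac{8\pi e_{14}G\gamma M}{v(n^2-1)}\right]^2\left\{\frac{w}{\gamma^4v^2}+\frac{w^2}8\left[(1+v^2)^2-\frac{(3-v^2)^2}{n^2v^2}\right]\right\}\frac{d\omega}\omega . \label{piezo}
\ee

To sum up, a neutral body which outruns light in a dielectric does radiate. In an isotropic medium it acts as a charge equal to its energy times $16\pi Gf$, and its light is limited by the optimal bound (\ref{bound}). A magnetic field or a piezoelectric lattice replaces the spectrum $\omega\,d\omega$ by $d\omega/\omega$. The outlook for detecting primordial black holes in this way is poorer than was thought. For a hole of $10^{15}$ g in silica, eq.~(\ref{Qmodel}) gives about $10^{-5}\gamma$ elementary charges, where eq.~(\ref{SS}) gave about $10^5\gamma$. For magnetized astrophysical media the correction goes the other way, since eq.~(\ref{par}) raises the expected power.

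We close with the limits of the calculation. We have found the classical emission at order $G^2$. Near an unshielded point mass the medium does not respond linearly, and light from that region, such as the glow of shocked matter, is not included. With a channel, linear elasticity applies as long as the speed $2G\gamma M(1+v^2)/av$ given to the wall is small compared with $c_T$. A real wall may also have electromechanical properties of its own, which would add to eq.~(\ref{Qa}). Finally, the quantum emission of photon pairs, known for superluminal perturbations of the refraction index \cite{belgiorno}, is a separate process which we have not computed.

\end{document}
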